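\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{claim}[prop]{Claim}

\DeclareMathOperator{\gm}{Gm}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\newcommand{\restr}{\upharpoonright}
\newcommand{\subs}{\subseteq}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}
\title[Long games and coloring theorems]{Successors of singular cardinals, long games, and coloring theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ holds for a singular cardinal $\mu$ of any cofinality unless, for some $\theta<\mu$, the cardinal $\mu$ is $\theta$--Rowbottom, is a limit of weakly inaccessible $\theta$--Rowbottom cardinals, and satisfies $\mu^+\rightarrow[\xi]^{<\omega}_\theta$ for every $\xi<\mu^+$. This strengthens a theorem of Eisworth and Shelah. In particular, the coloring exists if $\mu$ is a strong limit but not a limit of strongly inaccessible cardinals.
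\end{abstract}
\maketitle

\section{Introduction}

This paper shows that if the successor of a singular cardinal carries no strong coloring of pairs, then it comes close to being a J\'onsson cardinal: colorings of finite sets omit colors on sets of every smaller order--type.

Throughout, $\mu$ is a singular cardinal, $\kappa=\cf(\mu)$, and $\lambda=\mu^+$. We allow $\kappa$ to be countable. The letter $\theta$ denotes an infinite cardinal. The colorings we are after are described by the following principle of Shelah \cite{Sh:g}.

\begin{defn}
$\pr_1(\lambda,\lambda,\theta,\kappa)$ asserts that there is $c:[\lambda]^2\rightarrow\theta$ with the following property. For every sequence $\langle t_\alpha:\alpha<\lambda\rangle$ of pairwise disjoint members of $[\lambda]^{<\kappa}$ and every $\epsilon<\theta$, there are $\alpha<\beta$ such that $c$ has constant value $\epsilon$ on $t_\alpha\times t_\beta$.
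\end{defn}

Rinot \cite{rts} proved that this is equivalent to $\lambda\nrightarrow[\lambda]^2_\theta$. Whether $\pr_1(\lambda,\lambda,\lambda,\kappa)$ can fail is open; the survey \cite{survey} collects the known necessary conditions.

For ordinals $\beta$ and $\xi$, the relation $\beta\rightarrow[\xi]^{<\omega}_{\rho,<\theta}$ says that every $F:[\beta]^{<\omega}\rightarrow\rho$ takes fewer than $\theta$ values on $[A]^{<\omega}$ for some $A\subs\beta$ of order--type $\xi$. In $\beta\rightarrow[\xi]^{<\omega}_\rho$ we ask only that some value be omitted. A cardinal $\nu$ is \emph{J\'onsson} if $\nu\rightarrow[\nu]^{<\omega}_\nu$. A cardinal $\nu>\theta$ is \emph{$\theta$--Rowbottom} if $\nu\rightarrow[\nu]^{<\omega}_{\rho,<\theta}$ for all $\rho<\nu$. Composing with a map of $\nu$ onto $\theta$ shows that such a cardinal is J\'onsson.

Our hypotheses are phrased in terms of a game. When $\beta$ is a regular cardinal, it is the game $\gm^\omega[\beta,\theta,\gamma]$ of \cite{Sh:413} and \cite{ES1}.

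\begin{defn}
Let $\beta$ be a limit ordinal. The game $\gm[\beta,\theta,\gamma]$ has one move for each $\xi<\gamma$. At move $\xi$, Player I presents a function $F_\xi:[\beta]^{<\omega}\rightarrow\theta$, and Player II must answer with $A_\xi\subs\beta$ such that
\begin{itemize}
\item $A_\xi\subs A_\zeta$ for all $\zeta<\xi$,
\item $\otp(A_\xi)=\beta$, and
\item $\ran(F_\xi\restr[A_\xi]^{<\omega})\neq\theta$.
\end{itemize}
A play is won by Player I if at some move Player II has no legal answer. We say that \emph{Player I wins the game} if he has a winning strategy.
\end{defn}

Lengthening the game can only help Player I. Eisworth and Shelah \cite[Theorem 1]{ES1} proved $\pr_1(\lambda,\lambda,\theta,\kappa)$ under two assumptions: $\kappa$ is uncountable, and there is a single $\gamma<\mu$ such that Player I wins $\gm[\nu,\theta,\gamma]$ for all large regular $\nu<\mu$. They deduced $\pr_1(\lambda,\lambda,\lambda,\kappa)$ for $\mu$ of uncountable cofinality that is not a limit of regular J\'onsson cardinals. Later papers \cite{ES2,ideals,colors} obtained colorings at countable cofinality from partitions of club--guessing ideals and from failures of stationary reflection. It also follows from work of Todor\v{c}evi\'c \cite{acta} and Shelah \cite{Sh:g} that $\lambda\rightarrow[\lambda]^2_\lambda$ requires $\mu$ to be a limit of weakly inaccessible cardinals (see \cite[Corollary 2.4]{survey}).

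Theorem \ref{main} below improves the theorem of Eisworth and Shelah in three ways. The cofinality of $\mu$ is arbitrary. Player I is given $\nu$ moves in which to win on $\nu$, instead of a number fixed in advance. Finally, it is enough for him to win on ordinals $\beta<\lambda$, where Player II has to preserve the whole order--type. The second change yields Rowbottom cardinals below $\mu$, and the third yields partition properties of $\mu$ and $\mu^+$ themselves. We do not obtain $\pr_1(\lambda,\lambda,\lambda,\kappa)$ outright; the last section says what is missing.

We will need two simple ways of producing winning strategies.

\begin{claim}
\label{lift}
If $\beta$ is a limit ordinal and Player I wins $\gm[\cf(\beta),\theta,\gamma]$, then he wins $\gm[\beta,\theta,\gamma]$.
\end{claim}
\begin{proof}
Let $p:\beta\rightarrow\cf(\beta)$ be non--decreasing with unbounded range. When his strategy on $\cf(\beta)$ calls for $F$, Player I plays $u\mapsto F(p[u])$, and he reports an answer $A$ to the strategy as $p[A]$. If $A$ is legal, then it is unbounded in $\beta$, so $p[A]$ has order--type $\cf(\beta)$. Every finite subset of $p[A]$ is the image of a finite subset of $A$, so $p[A]$ is legal as well.
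\end{proof}

The next argument, in which Player I forces a set to shrink at every move, is of the kind used in \cite[\S2]{Sh:413} and \cite[\S1]{ES1}.

\begin{claim}
\label{shrink}
If $\rho\geq\theta$ is a cardinal and $\beta$ is a limit ordinal with $\beta\nrightarrow[\beta]^{<\omega}_{\rho,<\theta}$, then Player I wins $\gm[\beta,\theta,\rho^+]$.
\end{claim}
\begin{proof}
Let $g:[\beta]^{<\omega}\rightarrow\rho$ be a counterexample. At move $\xi$, put $B_\xi=\beta\cap\bigcap_{\zeta<\xi}A_\zeta$ and $R_\xi=\ran(g\restr[B_\xi]^{<\omega})$. If $\otp(B_\xi)<\beta$, then Player II has no legal answer to any function. Otherwise $|R_\xi|\geq\theta$, and Player I plays $h\circ g$ for some $h:\rho\rightarrow\theta$ mapping $R_\xi$ onto $\theta$. A legal answer makes $R_{\xi+1}$ a proper subset of $R_\xi$, and a decreasing sequence of subsets of $\rho$ cannot shrink $\rho^+$ times.
\end{proof}

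If $\nu>\theta$ is measurable, then Player II survives $\nu$ moves on $\nu$ by staying inside a normal measure. The following claim shows that $\nu$ is the greatest length for which the game has any content.

\begin{claim}
\label{onemore}
Player I wins $\gm[\nu,\theta,\nu+1]$ for every regular $\nu>\theta$.
\end{claim}
\begin{proof}
Define $B_\xi$ as above. At move $\xi$, Player I gives the color $\epsilon$ to the singleton of the $\epsilon^{\text{th}}$ element of $B_\xi$, for each $\epsilon<\theta$. Player II must then discard one of the first $\theta$ elements of $B_\xi$. If she had a legal answer at move $\nu$, there would be $x<\nu$ with $\otp(B_\nu\cap x)\geq\theta$. Then $\langle B_\xi\cap x:\xi<\nu\rangle$ would be strictly decreasing, although $|x|<\nu$.
\end{proof}

\section{A club--guessing filter}

The proof in \cite{ES1} uses a club--guessing sequence whose existence for $\kappa=\omega$ is an open question \cite[Question 2.4]{ES2}. In this section we construct a weaker object which exists for every $\kappa$. The method is Shelah's, and the statement is a variant of the club--guessing theorems for countable cofinality in \cite{ES2} and \cite{ideals}.

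Fix an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of cardinals above $\kappa$ with supremum $\mu$. Fix also $\bar e=\langle e_\alpha:\alpha<\lambda\rangle$, where $e_\alpha$ is a closed cofinal subset of $\alpha$ of order--type $\cf(\alpha)$. Note that $|e_\alpha|<\mu$. We write $\forall^*$ for ``for all sufficiently large'' and $\exists^*$ for ``for unboundedly many''. Clubs are clubs of $\lambda$, and $\acc(E)$ is the set of limit points of the club $E$.

\begin{claim}
\label{matrix}
There are sets $X^i_\gamma$, for $\gamma<\lambda$ and $i<\kappa$, such that
\begin{enumerate}
\item $\gamma\in X^i_\gamma\subs\gamma+1$ and $|X^i_\gamma|\leq\mu_i$,
\item $\langle X^i_\gamma:i<\kappa\rangle$ is $\subs$--increasing with union $\gamma+1$,
\item if $\delta\in X^i_\gamma$, then $X^i_\delta\subs X^i_\gamma$, and
\item for every club $E$ there is $\delta<\lambda$ such that for all $i<\kappa$, $E$ meets
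\[
Z^i_\delta:=\{b\in X^i_\delta\cap\delta:\cf(b)>\mu_i\}.
\]
\end{enumerate}
\end{claim}
\begin{proof}
For $x<\lambda$, let $g_x$ map $\mu$ onto $x+1$. Given a family $\cE$ of at most $\kappa$ clubs, let $X^i_\gamma[\cE]$ be the smallest set $X$ such that $\gamma\in X$ and, for each $x\in X$,
\begin{itemize}
\item $g_x[\mu_i]\subs X$,
\item $e_x\subs X$ if $\cf(x)\leq\mu_i$, and
\item $\sup(E\cap x)\in X$ for all $E\in\cE$.
\end{itemize}
These sets satisfy (1)--(3), and they grow with $\cE$.

Suppose that (4) fails for every $\cE$. By recursion on $\zeta<\kappa^+$, let $E_\zeta$ be a club witnessing its failure for $\cE_\zeta=\{E_\xi:\xi<\zeta\}$. For each $i<\kappa$ choose $b_i\in\acc(\bigcap_{\zeta<\kappa^+}E_\zeta)$ of cofinality $\mu_i^+$, and let $\delta<\lambda$ be a successor ordinal above all the $b_i$. The ordinals
\[
x^i_\zeta=\min(X^i_\delta[\cE_\zeta]\setminus b_i)
\]
are non--increasing in $\zeta$. Hence there is one $\zeta<\kappa^+$ such that $x^i_\zeta=x^i_{\zeta+1}$ for all $i<\kappa$.

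Fix $i$ and write $x=x^i_\zeta$. The ordinal $\sup(E_\zeta\cap x)$ lies in the interval $[b_i,x]$ and belongs to $X^i_\delta[\cE_{\zeta+1}]$, so it equals $x$. Thus $x\in\acc(E_\zeta)$, and in particular $x<\delta$. If $\cf(x)\leq\mu_i$, then $b_i<x$ and $e_x\subs X^i_\delta[\cE_\zeta]$, against the minimality of $x$. So $\cf(x)>\mu_i$. Since $i$ was arbitrary, this contradicts the choice of $E_\zeta$.
\end{proof}

We fix such sets from now on, and put $Z_\gamma=\bigcup_{i<\kappa}Z^i_\gamma$. By (2) and (3),
\begin{equation}
\label{cohere}
\delta\leq\gamma<\lambda\ \Longrightarrow\ (\forall^*i<\kappa)[Z^i_\delta\subs Z^i_\gamma].
\end{equation}
If $b\in Z^i_\gamma$, then $X^i_\gamma\cap b$ is bounded in $b$ because $\cf(b)>\mu_i$. So $b$ can be recovered from any good enough approximation from below:
\begin{equation}
\label{recover}
\sup(X^i_\gamma\cap b)<p\leq b\ \Longrightarrow\ \min(X^i_\gamma\setminus p)=b.
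\end{equation}

Player II's answers in the game on $\beta$ will have the form $Z_\beta\cap E$ with $E$ a club. The next claim says that these sets are long enough.

\begin{claim}
\label{long}
For every club $E$, the set of $\beta<\lambda$ with $\otp(Z_\beta\cap E)=\beta$ contains a club.
\end{claim}
\begin{proof}
For $\xi<\lambda$, let $\delta(\xi)$ be given by Claim \ref{matrix}(4) for the club $E\setminus\xi$. By (\ref{cohere}), $Z_\beta\cap E$ meets $[\xi,\delta(\xi))$ whenever $\beta\geq\delta(\xi)$. Let $C$ be the club of limit ordinals closed under $\xi\mapsto\delta(\xi)$. If $\beta\in C$, then the intervals $[\xi,\delta(\xi))$ for $\xi\in C\cap\beta$ are pairwise disjoint, and $Z_\beta\cap E$ meets them all. So every $\beta\in C$ with $\otp(C\cap\beta)=\beta$ is as required.
\end{proof}

\begin{defn}
Let $\cD$ consist of those $Y\subs\lambda$ for which there is a club $E$ such that
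\[
(\forall\delta<\lambda)(\forall^*i<\kappa)[Z^i_\delta\cap E\subs Y].
\]
\end{defn}

This is our substitute for the filter dual to Shelah's ideal $\operatorname{id}_p(\bar C,\bar J)$, and it has the same basic properties.

\begin{claim}
\label{filter}\hfill
\begin{enumerate}
\item $\cD$ is a proper filter containing every club.
\item If $T\subs\lambda$ is unbounded, then $\bigcup_{\gamma\in T}Z_\gamma\in\cD$.
\item If $\sigma$ is regular and $\kappa<\sigma<\mu$, then $\cD$ is closed under intersections of decreasing sequences of length $\sigma$.
\end{enumerate}
\end{claim}
\begin{proof}
Properness is Claim \ref{matrix}(4), the rest of (1) is clear, and (2) follows from (\ref{cohere}). For (3), let $\langle Y_\zeta:\zeta<\sigma\rangle$ be decreasing in $\cD$. As $\sigma<\lambda$, a single club $E$ is a witness for all the $Y_\zeta$. Given $\delta$, choose $i_\zeta<\kappa$ so that $Z^i_\delta\cap E\subs Y_\zeta$ for $i\geq i_\zeta$. Some $i^*$ equals $i_\zeta$ for unboundedly many $\zeta<\sigma$, and then $Z^i_\delta\cap E\subs\bigcap_{\zeta<\sigma}Y_\zeta$ for $i\geq i^*$.
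\end{proof}

\section{Building the colorings}

We can now state our main theorem. Its proof takes up this section and the following one.

\begin{thm}
\label{main}
Let $\mu$ be a singular cardinal, $\kappa=\cf(\mu)$, $\lambda=\mu^+$, and $\aleph_0\leq\theta<\mu$. Each of the following implies $\pr_1(\lambda,\lambda,\theta,\kappa)$.
\begin{enumerate}
\item[(A)] Player I wins $\gm[\nu,\theta,\nu]$ for all sufficiently large regular $\nu<\mu$.
\item[(B)] There are a club $C\subs\lambda$ and an infinite $\rho<\mu$ such that Player I wins $\gm[\beta,\theta,\cf(\beta)]$ for all $\beta\in C$ with $\cf(\beta)>\rho$.
\end{enumerate}
\end{thm}

By Claim \ref{lift}, (A) implies (B). We will show that a failure of $\pr_1(\lambda,\lambda,\theta,\kappa)$ refutes (B). In this section we use the failure to find one answer for Player II in many games at once. We rely on the following results of Eisworth, the Main Theorem and Theorem~2 of \cite{colors}.

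\begin{prop}[Eisworth]
\label{eis}\hfill
\begin{enumerate}
\item There is $D:[\lambda]^2\rightarrow\lambda\times\lambda\times\kappa$ with the following property. For every sequence $\langle t_\xi:\xi<\lambda\rangle$ of pairwise disjoint members of $[\lambda]^{<\kappa}$, there are stationary $S,T\subs\lambda$ such that whenever $\alpha\in S$, $\gamma\in T$, $\alpha<\gamma$, and $s<\kappa$, there are $\xi<\zeta$ for which $D$ has constant value $(\alpha,\gamma,s)$ on $t_\xi\times t_\zeta$.
\item If $\pr_1(\lambda,\lambda,\theta,\kappa)$ holds for arbitrarily large $\theta<\mu$, then so does $\pr_1(\lambda,\lambda,\lambda,\kappa)$.
\end{enumerate}
\end{prop}

\begin{claim}
\label{rect}
Suppose $\pr_1(\lambda,\lambda,\theta,\kappa)$ fails, and let $c_s:[\lambda]^2\rightarrow\theta$ for $s<\kappa$. Then there are $\epsilon<\theta$ and stationary $S,T\subs\lambda$ such that $c_s(\alpha,\gamma)\neq\epsilon$ whenever $s<\kappa$, $\gamma\in T$, and $\alpha\in S\cap\gamma$.
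\end{claim}
\begin{proof}
Let $c(x,y)=c_s(\alpha,\gamma)$ if $D(x,y)=(\alpha,\gamma,s)$ with $\alpha<\gamma$, and let $c(x,y)=0$ otherwise. Some sequence $\langle t_\xi:\xi<\lambda\rangle$ and some $\epsilon$ show that $c$ does not witness $\pr_1(\lambda,\lambda,\theta,\kappa)$. Take the sets $S$ and $T$ associated with this sequence.
\end{proof}

We will read a finite sequence off a pair $\alpha<\gamma$ by listing the last few gaps of $X^i_\gamma$ that $e_\alpha$ visits. This device comes from \cite[\S3]{ES1}, where it is applied to two ladders. It rests on the next claim, a standard argument from Todor\v{c}evi\'c's theory of oscillation (see \cite{walks}). For a club $E$, let
\[
E'=\{b<\lambda: b>0\text{ and }|E\cap(a,b)|=\mu\text{ for all }a<b\}.
\]
This is again a club.

\begin{claim}
\label{osc}
For every stationary $S\subs\lambda$ there is a club $E$ with the following property. If $\xi_0<\eta_0<\dots<\xi_n<\eta_n$ are in $E$, then there is $\alpha\in S\cap\eta_n$ such that $e_\alpha$ meets each interval $(\xi_k,\eta_k)$ and
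\[
e_\alpha\subs\min(E)\cup\bigcup_{k\leq n}(\xi_k,\eta_k).
\]
\end{claim}
\begin{proof}
Let $\chi$ be a large regular cardinal. Let $\langle M_\xi:\xi<\lambda\rangle$ be an increasing continuous chain of elementary submodels of $H(\chi)$ of size $\mu$, with $\lambda,S,\bar e\in M_0$ and $\xi\subs M_\xi$. Put $E=\{\xi:M_\xi\cap\lambda=\xi\}$.

Fix $n$, and let $\phi(r,x_0,y_0,\dots,x_n,y_n)$ say that
\begin{itemize}
\item $y_n\in S$,
\item $x_k<y_k$ and $x_k\in e_{y_n}$ for all $k\leq n$, and
\item $e_{y_n}\subs r\cup\bigcup_{k\leq n}[x_k,y_k)$.
\end{itemize}
We first show that, with all quantifiers ranging over $\lambda$,
\begin{equation}
\label{tree}
(\exists r)(\exists^*x_0)(\exists y_0)\cdots(\exists^*x_n)(\exists y_n)\,\phi.
\end{equation}

Choose $\alpha^*\in S\cap E'$. Since $|e_{\alpha^*}|<\mu$, the set $(E\cap\alpha^*)\setminus e_{\alpha^*}$ is unbounded in $\alpha^*$. Pick $\delta_0<\dots<\delta_n$ in this set so that $e_{\alpha^*}$ meets $(\delta_k,\delta_{k+1})$ for each $k<n$. As $e_{\alpha^*}$ is closed, it is bounded below each of the limit ordinals $\delta_k$. Now $\phi$ holds of
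\begin{align*}
r&=\sup(e_{\alpha^*}\cap\delta_0)+1, & x_k&=\min(e_{\alpha^*}\setminus\delta_k)\quad(k\leq n),\\
y_n&=\alpha^*, & y_k&=\sup(e_{\alpha^*}\cap\delta_{k+1})+1\quad(k<n).
\end{align*}
The arguments of $\phi$ preceding $x_k$ lie in $M_{\delta_k}$, while $x_k\geq\delta_k$. A subset of $\lambda$ that belongs to $M_{\delta_k}$ and has an element $\geq\delta_k$ is unbounded. Applying this for $k=n,n-1,\dots,0$ in turn gives (\ref{tree}).

By elementarity there is a witness $r\in M_0$ for (\ref{tree}), and so $r<\min(E)$. Given the $\xi_k$ and $\eta_k$, choose new $x_k,y_k\in M_{\eta_k}$ by recursion on $k$, so that $x_k>\xi_k$ and the remainder of (\ref{tree}) stays true. Then $\xi_k<x_k<y_k<\eta_k$ for each $k$, and $\alpha=y_n$ is as required.
\end{proof}

\begin{defn}
For $\alpha<\gamma<\lambda$, $i<\kappa$, and $n<\omega$, let $w_{i,n}(\alpha,\gamma)$ be the increasing enumeration of the last $n+1$ elements of
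\[
\{\min(X^i_\gamma\setminus x):x\in e_\alpha\},
\]
provided that this set has a final segment of size $n+1$.
\end{defn}

\begin{claim}
\label{approx}
Let $S$ and $E$ be as in Claim \ref{osc}. Suppose that $b_0<\dots<b_n$ are in $E'$, that $b_n<\gamma<\lambda$, and that $a_k<b_k$ for $k\leq n$. Then there are $\alpha\in S\cap\gamma$ and $i<\kappa$ such that $w_{i,n}(\alpha,\gamma)=\langle p_0,\dots,p_n\rangle$ is defined and $a_k<p_k\leq b_k$ for all $k\leq n$.
\end{claim}
\begin{proof}
We may assume $b_k\leq a_{k+1}$ for $k<n$. Choose $i$ with $b_0,\dots,b_n\in X^i_\gamma$, and put $m(x)=\min(X^i_\gamma\setminus x)$ for $x\leq\gamma$. The function $m$ is non--decreasing and takes fewer than $\mu$ values. Since $b_k\in E'$, there are $\xi_k<\eta_k$ in $E\cap(a_k,b_k)$ at which $m$ has the same value $p_k$. Clearly $a_k<p_k\leq b_k$, and so $p_0<\dots<p_n$.

Let $\alpha$ be given by Claim \ref{osc}. Then $m$ has constant value $p_k$ on the non--empty set $e_\alpha\cap(\xi_k,\eta_k)$. All other elements of $e_\alpha$ are below $\xi_0$, where $m$ is at most $p_0$.
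\end{proof}

The following lemma is all that we need from this section.

\begin{lem}
\label{key}
Suppose $\pr_1(\lambda,\lambda,\theta,\kappa)$ fails. For each $b<\lambda$, let $\pi(b)\leq b$ and $F_b:[\pi(b)]^{<\omega}\rightarrow\theta$ be given. Then there are $\epsilon<\theta$, a club $E^*$, and $Y\in\cD$ such that for all $b\in Y$,
\[
\epsilon\notin\ran\bigl(F_b\restr[Z_{\pi(b)}\cap E^*]^{<\omega}\bigr).
\]
\end{lem}
\begin{proof}
For each $n<\omega$ and each sequence $s=\langle i,j_0,\dots,j_n\rangle$ of ordinals below $\kappa$, we define a coloring $c_s$. Given $\alpha<\gamma$, compute in order
\begin{align*}
\langle p_0,\dots,p_n\rangle&=w_{i,n}(\alpha,\gamma),\\
b&=\min(X^{j_n}_\gamma\setminus p_n),\\
b_k&=\min(X^{j_k}_{\pi(b)}\setminus p_k)\quad(k<n),\\
c_s(\alpha,\gamma)&=F_b(\{b_k:k<n\}).
\end{align*}
If one of these is undefined, let $c_s(\alpha,\gamma)=0$. There are $\kappa$ such colorings, so Claim \ref{rect} provides $\epsilon$, $S$, and $T$. Let $E$ be the club given by Claim \ref{osc} for $S$, and put
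\[
E^*=E',\qquad Y=E^*\cap\bigcup_{\gamma\in T}Z_\gamma.
\]
By Claim \ref{filter}, $Y\in\cD$.

Let $b\in Y$, and let $b_0<\dots<b_{n-1}$ be in $Z_{\pi(b)}\cap E^*$; we allow $n=0$. These ordinals are below $\pi(b)$, hence below $b_n:=b$. Choose $\gamma\in T$ and $j_0,\dots,j_n$ so that $b\in Z^{j_n}_\gamma$ and $b_k\in Z^{j_k}_{\pi(b)}$ for $k<n$. Apply Claim~\ref{approx} with
\[
a_n=\sup(X^{j_n}_\gamma\cap b),\qquad a_k=\sup(X^{j_k}_{\pi(b)}\cap b_k)\quad(k<n)
\]
to get $\alpha\in S\cap\gamma$ and $i<\kappa$, and let $s=\langle i,j_0,\dots,j_n\rangle$. By (\ref{recover}), the computation of $c_s(\alpha,\gamma)$ recovers first our $b$ and then our $b_0,\dots,b_{n-1}$. Therefore $F_b(\{b_k:k<n\})=c_s(\alpha,\gamma)\neq\epsilon$.
\end{proof}

\section{Finding a long play}

In this section we assume that $\theta<\mu$ and that $\pr_1(\lambda,\lambda,\theta,\kappa)$ fails. We will apply Lemma \ref{key} $\lambda$ times, and we need a single $b$ for which enough of these applications succeed.

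Fix an ultrafilter $U\supseteq\cD$ on $\lambda$. The phrase ``almost all'' refers to $U$. The first claim combines weak saturation with indecomposability, as is done for club--guessing ideals in \cite{Sh:g}, \cite{note}, and \cite{ideals}.

\begin{claim}
\label{indec}
Let $\sigma$ be regular with $\max\{\theta,\kappa\}<\sigma<\mu$.
\begin{enumerate}
\item If $Y_\zeta\in U$ for $\zeta<\sigma$, then some $b$ lies in $Y_\zeta$ for $\sigma$ many $\zeta$.
\item If $H(b)\in[\lambda]^{<\sigma}$ for almost all $b$, then there is $\xi<\lambda$ such that for each $\xi'<\lambda$, almost all $b$ satisfy $H(b)\cap[\xi,\xi')=\emptyset$.
\end{enumerate}
\end{claim}
\begin{proof}
Call a subset of $\lambda$ \emph{positive} if it meets every member of $\cD$. There is no family $\langle P_\epsilon:\epsilon<\theta\rangle$ of pairwise disjoint positive sets. Otherwise we could apply Lemma \ref{key} with $\pi$ the identity and $F_b(\emptyset)=\epsilon$ for $b\in P_\epsilon$, and obtain a member of $\cD$ disjoint from some $P_\epsilon$.

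Suppose (1) fails. Then $h(b)=\sup\{\zeta:b\in Y_\zeta\}$ defines a function from $\lambda$ to $\sigma$. For each $\zeta<\sigma$, the preimage of $[\zeta,\sigma)$ under $h$ includes $Y_\zeta$, and so is positive. By Claim \ref{filter}(3), the preimage of $[\zeta,\zeta')$ is positive for some $\zeta'<\sigma$. Since $\sigma$ is regular, this yields $\sigma$ pairwise disjoint positive sets, a contradiction.

If (2) fails, we can find $\sigma$ pairwise disjoint intervals in $\lambda$, each of which meets $H(b)$ for almost all $b$. By (1), there is a $b$ with $|H(b)|<\sigma$ such that $H(b)$ meets $\sigma$ of them, which is absurd.
\end{proof}

Call a function $f$ into $\lambda$, defined almost everywhere, \emph{unbounded} if for each $\xi<\lambda$ we have $f(b)\geq\xi$ for almost all $b$. The identity is unbounded. Write $f<_Ug$ if $f(b)<g(b)$ for almost all $b$. The next claim is an instance of Kanamori's theorem \cite{kan} that irregular ultrafilters have least functions. We include a proof.

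\begin{claim}
\label{least}
There is an unbounded $\pi:\lambda\rightarrow\lambda$, with $\pi(b)\leq b$ for all $b$, such that no $f<_U\pi$ is unbounded.
\end{claim}
\begin{proof}
It suffices to find a $<_U$--minimal unbounded function, as we can then take its pointwise minimum with the identity. Suppose there is none, and fix $\sigma$ as in Claim \ref{indec}. We define unbounded functions $f_\zeta:\lambda\rightarrow\lambda$ by recursion on $\zeta<\sigma$. At stage $\zeta$, put
\[
H_\zeta(b)=\{b\}\cup\{f_\eta(b):\eta<\zeta\}.
\]
By Claim \ref{indec}(2), there is $\xi_\zeta<\lambda$ such that $q_\zeta(b)=\min(H_\zeta(b)\setminus\xi_\zeta)$, defined for $b\geq\xi_\zeta$, is an unbounded function. Choose an unbounded $f_\zeta<_Uq_\zeta$.

Let $\xi=\sup_{\zeta<\sigma}\xi_\zeta<\lambda$. Each of the sets
\[
Y_\zeta=\{b\geq\xi:\xi\leq f_\zeta(b)<q_\zeta(b)\}
\]
is in $U$. If $\eta<\zeta$ and $b\in Y_\eta\cap Y_\zeta$, then $f_\eta(b)\in H_\zeta(b)\setminus\xi_\zeta$, so $f_\zeta(b)<q_\zeta(b)\leq f_\eta(b)$. Claim \ref{indec}(1) now gives an infinite descending sequence of ordinals.
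\end{proof}

Fix such a function $\pi$.

\begin{claim}
\label{normal}\hfill
\begin{enumerate}
\item If $C$ is a club, then $\pi(b)\in C$ for almost all $b$.
\item If $\rho<\mu$, then $\cf(\pi(b))>\rho$ for almost all $b$.
\item If $Y_\xi\in U$ for $\xi<\lambda$, then $\{\xi<\pi(b):b\in Y_\xi\}$ is cofinal in $\pi(b)$ for almost all $b$.
\end{enumerate}
\end{claim}
\begin{proof}
The functions
\[
b\mapsto\sup(C\cap\pi(b))\quad\text{and}\quad b\mapsto\sup\{\xi<\pi(b):b\in Y_\xi\}
\]
are unbounded and nowhere exceed $\pi$. So they agree with $\pi$ almost everywhere, which gives (1) and (3). If (2) fails, apply Claim \ref{indec}(2) with $\sigma>\rho$ and $H(b)=e_{\pi(b)}$. For the resulting $\xi$, the function $b\mapsto\min(e_{\pi(b)}\setminus\xi)$ is unbounded and $<_U\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $C$ and $\rho$ witness (B). By Claim \ref{normal}, the set
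\[
G=\{b<\lambda:\pi(b)\in C\text{ and }\cf(\pi(b))>\rho\}
\]
is in $U$. For each $b\in G$, put $\nu_b=\cf(\pi(b))$ and fix a winning strategy for Player I in $\gm[\pi(b),\theta,\nu_b]$. By a \emph{position at $b$} we mean a sequence of completed moves of this game in which Player I has followed the strategy and Player II has answered legally. Because the strategy is winning, no position at $b$ has length $\nu_b$.

As in \cite[\S2]{ES1}, we play all these games side by side and let Player II wait until she has an answer. By recursion on $\xi<\lambda$, we define decreasing clubs $E_\xi$, sets $Y_\xi\in U$, and for each $b\in G$ an increasing sequence of positions $P^\xi_b$ at $b$. We maintain that Player II's answers in $P^\xi_b$ are, in order,
\begin{equation}
\label{answers}
\langle Z_{\pi(b)}\cap E_\zeta:\zeta<\xi\text{ and }b\in Y_\zeta\rangle,
\end{equation}
and that $P^\xi_b$ has length less than $\nu_b$.

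Let $P^0_b$ be empty. At limit stages take unions; the union is a position of length at most $\nu_b$, and hence of length less than $\nu_b$.

Given the positions $P^\xi_b$, let $F_b$ be the next function that the strategy prescribes at $b$. For $b\notin G$, let $F_b$ be constantly $0$. Lemma \ref{key} provides $\epsilon$, $E^*$, and $Y$. Put
\begin{align*}
E_\xi&=E^*\cap\bigcap_{\zeta<\xi}E_\zeta,\\
Y_\xi&=\{b\in G\cap Y:\otp(Z_{\pi(b)}\cap E_\xi)=\pi(b)\}.
\end{align*}
By Claims \ref{long} and \ref{normal}(1), $Y_\xi\in U$. If $b\in Y_\xi$, then $Z_{\pi(b)}\cap E_\xi$ has order--type $\pi(b)$ and is included in all the earlier answers, and $F_b$ omits $\epsilon$ on its finite subsets. It is therefore a legal answer to $F_b$, and we obtain $P^{\xi+1}_b$ by adding this move to $P^\xi_b$. For $b\in G\setminus Y_\xi$, let $P^{\xi+1}_b=P^\xi_b$. This completes the recursion.

By Claim \ref{normal}(3), there is $b\in G$ for which $\{\zeta<\pi(b):b\in Y_\zeta\}$ is cofinal in $\pi(b)$. By (\ref{answers}), the position $P^{\pi(b)}_b$ then has length at least $\cf(\pi(b))=\nu_b$. This contradiction proves the theorem.
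\end{proof}

\section{Conclusions}

We finish by drawing consequences of Theorem \ref{main} that do not mention the game.

\begin{thm}
\label{rowbottom}
Let $\mu$ be singular and $\aleph_0\leq\theta<\mu$, and suppose that $\pr_1(\mu^+,\mu^+,\theta,\cf(\mu))$ fails. Then the following hold.
\begin{enumerate}
\item For each $\rho<\mu$, stationarily many $\beta<\mu^+$ satisfy $\beta\rightarrow[\beta]^{<\omega}_{\rho,<\theta}$. Hence $\mu^+\rightarrow[\xi]^{<\omega}_{\rho,<\theta}$ for all $\xi<\mu^+$ and $\rho<\mu$.
\item $\mu$ is $\theta$--Rowbottom.
\item $\mu$ is a limit of weakly inaccessible $\theta$--Rowbottom cardinals.
\item If $2^{<\theta}<\mu$, then $\mu$ is a limit of strongly inaccessible $\theta$--Rowbottom cardinals.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), we may assume that $\rho$ is a cardinal $\geq\theta$. Since (B) fails, there are stationarily many $\beta$ with $\cf(\beta)\geq\rho^+$ for which Player I does not win $\gm[\beta,\theta,\cf(\beta)]$. Claim \ref{shrink} shows that these $\beta$ are as required. For (2), take such a $\beta$ above $\mu$, and use a bijection between $\beta$ and $\mu$.

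Since (A) fails, there are arbitrarily large regular $\nu$ in the interval $(\theta,\mu)$ for which Player I does not win $\gm[\nu,\theta,\nu]$. Fix such a $\nu$. By Claim \ref{shrink}, it is $\theta$--Rowbottom.

Suppose $\nu=\rho^+$, so that $\rho\geq\theta$. Choose injections $g_\beta:\beta\rightarrow\rho$ for $\beta<\nu$. The coloring that sends $\alpha<\beta$ to $g_\beta(\alpha)$ takes $\rho$ values on every set of size $\nu$, which is impossible. This proves (3).

Now suppose that $\nu>2^{<\theta}$ and that $\nu$ is not a strong limit. The least cardinal $\rho$ with $2^\rho\geq\nu$ then satisfies $\theta\leq\rho<\nu$. Choose distinct $x_\alpha:\rho\rightarrow2$ for $\alpha<\nu$, and color $\{\alpha,\beta\}$ by the first place where $x_\alpha$ and $x_\beta$ differ. Let $R$ be the set of colors that occur on some $A\in[\nu]^\nu$. The functions $x_\alpha\restr R$ for $\alpha\in A$ are distinct, so $2^{|R|}\geq\nu$ and $|R|=\rho\geq\theta$. This again contradicts the Rowbottom property, and (4) follows.
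\end{proof}

\begin{thm}
\label{full}
Let $\mu$ be a singular cardinal of any cofinality. Then $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ holds in each of the following cases.
\begin{enumerate}
\item $\mu^+\nrightarrow[\xi]^{<\omega}_\mu$ for some $\xi<\mu^+$.
\item $\mu$ is not a J\'onsson cardinal.
\item $\mu$ is not a limit of weakly inaccessible J\'onsson cardinals.
\item $\mu$ is a strong limit, but not a limit of strongly inaccessible J\'onsson cardinals.
\end{enumerate}
\end{thm}
\begin{proof}
If the conclusion fails, then by Proposition \ref{eis}(2) there is a $\theta$ to which Theorem \ref{rowbottom} applies. Each case above contradicts the corresponding clause of that theorem. In case (1), compose the given coloring with a map of $\mu$ onto $\theta$.
\end{proof}

Case (3) includes Theorem 2 of \cite{ES1}. Case (2) is the analogue for pairs of the classical fact that a J\'onsson algebra on $\mu$ yields one on $\mu^+$. Case (4) applies in ZFC to $\beth_\omega$, to the first fixed point of the beth function, and to every singular strong limit cardinal with no strongly inaccessible cardinal below it. For $\beth_\omega^+$, a J\'onsson algebra was constructed in \cite{Sh:413}, and the coloring theorem was announced there.

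When $\mu$ is not a strong limit, Theorem \ref{rowbottom}(4) still gives the following.

\begin{claim}
If $\mu$ is singular and not a limit of strongly inaccessible J\'onsson cardinals, then $\pr_1(\mu^+,\mu^+,\theta,\cf(\mu))$ holds for every $\theta$ with $2^{<\theta}<\mu$. \qed
\end{claim}

The corresponding result in \cite[\S5]{ES1} needs $\cf(\mu)>\aleph_0$ and $2^\theta<\mu<\beth_{(2^\theta)^+}(\theta)$.

Theorem 1 of \cite{ES1} lets the number of colors be the supremum of $\kappa$ many cardinals $\theta_s$, each satisfying the hypothesis. Theorem \ref{main} extends in the same way. Indeed, let $c_s$ witness $\pr_1(\lambda,\lambda,\theta_s,\kappa)$ for $s<\kappa$, and let $S$ and $T$ be stationary. Applying $c_s$ to an increasing sequence of finite sets that each meet both $S$ and $T$, we see that every $\epsilon<\theta_s$ has the form $c_s(\alpha,\gamma)$ with $\gamma\in T$ and $\alpha\in S\cap\gamma$. Claim \ref{rect} then yields $\pr_1(\lambda,\lambda,\sup_{s<\kappa}\theta_s,\kappa)$.

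Two natural strengthenings of our results remain unproved. The first is case (1) of Theorem \ref{full} with $\xi=\mu^+$. It would show that $\mu^+\rightarrow[\mu^+]^2_\mu$ holds exactly when $\mu^+$ is J\'onsson, answering Problem~11 of \cite{survey}. The second is Theorem \ref{main}(A) with the game of length $\nu+1$ in place of length $\nu$. By Claim \ref{onemore} and Proposition \ref{eis}(2), this is equivalent to the assertion that $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ holds for every singular $\mu$.

\end{document}
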